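# Envelopes of discrete R-congruences: Lie congruence, channel surfaces and the continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rörig and Szewieczek showed that two envelopes of a discrete R-congruence are related by a facewise constant Lie inversion, and they characterized the congruences with two channel envelopes. We replace the first theorem by a necessary and sufficient criterion for any number of envelopes, on any connected set of faces, in any dimension. We extend the second to a determination of all channel envelopes, and we characterize the Ribaucour transforms of discrete channel surfaces. Finally, we determine the behaviour of all envelopes in the continuum limit. Up to errors smaller than every power of the mesh size, exactly two converge smoothly. The others oscillate according to an explicit formula.

## 1. Setting and previous results

Let $d\ge2$ and $E=\mathbb R^{d+2,2}$. Surfaces in 3-space correspond to $d=2$. A *sphere* is a null line in $E$, often identified with a spanning vector. A *contact element* is a null 2-plane. A *Lie transformation* is an element of $O(E)$, and a *Lie inversion* is the reflection $\sigma_a$ in a non-null vector $a$. It preserves a sphere $s$ if and only if $s\perp a$.

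Let $D$ be a product of $d$ finite or infinite intervals of $\mathbb Z$, each with at least two points.

- An *R-congruence* assigns a sphere $r_i$ to each $i\in D$ so that the four spheres of each face $F$ are pairwise non-orthogonal and span a 3-dimensional space $P_F$. Any three of them have nonzero Gram determinant, so they form a basis and $P_F$ is nondegenerate.
- A *Legendre map* assigns contact elements $f_i$ so that adjacent ones meet in a sphere, the *curvature sphere* of the edge. It is *non-umbilic* at a face if the four curvature spheres there are distinct.
- An *envelope* of $r$ is a Legendre map with $r_i\subset f_i$ for all $i$. Two distinct envelopes are *Ribaucour transforms* of each other.

The best previous results known to me are the following. The first three concern $d=2$.

1. The envelopes form a 2-parameter family [BS, Theorem 3.37], whereas a generic smooth Ribaucour congruence has two envelopes. The discrete envelopes are transported by a flat connection of Lie inversions ([RS, §3], [HS, Proposition 23]).
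2. Two envelopes are related by a facewise constant Lie inversion [RS, Theorem 5.6].
3. The congruences with at least two channel envelopes are characterized in [RS, Theorem 6.4]. Ribaucour transforms of discrete channel surfaces have spherical curvature lines [RS, Proposition 6.7]. Nets with spherical lines have since been studied in [BF, HoS], and their smooth counterparts in [CPS].
4. Curvature-line parametrizations and their Ribaucour transforms can be approximated with all derivatives by specially constructed circular nets [BMS]. The frames of these nets converge too [BHV, Theorem 3.12].

Theorem A below strengthens (2), and Theorem B strengthens (3). Theorem C explains the discrepancy in (1), which is the motivating question of [RS]. Unlike (4), it applies to an arbitrary smoothly convergent sequence of congruences and describes all of its envelopes.

## 2. Results

Put $N_i=r_i^\perp/r_i$. For an edge $ij$, the space $H_{ij}=\{r_i,r_j\}^\perp$ projects isometrically onto both $N_i$ and $N_j$. Call a section $(u_i\in N_i)$ *parallel* if, on every edge, $u_i$ and $u_j$ have the same representative $u_{ij}\in H_{ij}$. Let $V$ be the space of parallel sections.

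Section 3 shows that $V$ has signature $(d+1,1)$ and that the envelopes are its null lines $[v]$. They therefore form a conformal $d$-sphere. The sections represented on a face $F$ by one constant vector form a hyperplane $c_F^\perp$ of $V$, with $c_F$ non-null.

### Lie congruence of envelopes

A *patch* is a nonempty set of faces that is connected through common edges.

**Theorem A.** *Let $r$ be an R-congruence and $U$ a patch.*

1. *Distinct envelopes $[v],[w]$ are interchanged on all of $U$ by one Lie inversion if and only if there is $\lambda\neq0$ with*
$$\langle v,c_F\rangle=\lambda\langle w,c_F\rangle\qquad\text{for all }F\in U.$$
*The inversions correspond bijectively to such $\lambda$.*

2. *Let $(f^a)$ and $(g^a)$ be families of envelopes with the same index set, each with at least two distinct members. There is a Lie transformation that fixes the spheres of $U$ and maps every $f^a$ to $g^a$ on $U$ if and only if there are representatives $f^a=[v_a]$, $g^a=[w_a]$ with*
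$$\langle v_a,v_b\rangle=\langle w_a,w_b\rangle,\qquad \langle v_a,c_F\rangle=\langle w_a,c_F\rangle\qquad\text{for all }a,b\text{ and }F\in U.$$

3. *Let $f\ne g$ be envelopes that are interchanged on each face $F$ of $D$ by a Lie inversion $\sigma_F$. Suppose that, for one further envelope $h$, the maps $\sigma_F\circ h|_F$ agree at common vertices. Then $\sigma_F=\sigma_a$ is independent of $F$, and all $r_i$ lie in the linear complex $a^\perp$.*

For $d=2$ and a single face, part 1 is [RS, Theorem 5.6] with its exact range of validity: the inversion exists if and only if both envelopes or neither is umbilic at that face.

Part 3 corrects [RS, Corollary 5.7], which asserts that the facewise inversions split the whole family into pairs. Unless they are one global inversion, they map no third envelope to an envelope.

### Channel surfaces

Here $d=2$. Vertices are written $(m,n)$. *Row* $n$ consists of the vertices with second coordinate $n$, and we assume that there is a row $0$. *Ribbon* $n$ consists of the faces between rows $n$ and $n+1$.

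Following [HRS], a Legendre map is a *channel surface* if, for each ribbon, there is an orthogonal splitting $E=A\oplus B$ into subspaces of signature $(2,1)$, with the horizontal curvature spheres of the ribbon in $A$ and the vertical ones in $B$. Thus we always take the rows as the circular direction.

Let $W_n$ be the span of the spheres in row $n$, and let $\operatorname{rad}W_n=W_n\cap W_n^\perp$. For the face $F$ with lower left vertex $(m,n)$, put
$$b_F=\operatorname{span}(r_{m,n},r_{m,n+1})\cap\operatorname{span}(r_{m+1,n},r_{m+1,n+1}).$$
This is $n^{(2)}$ in [RS].

**Theorem B.**

1. *Suppose row $0$ of $r$ contains at least three different spheres. Then $r$ has a channel envelope if and only if $b_F$ is constant along each ribbon and one of the following holds.*
   - *(i) $W_0$ is degenerate, $\dim W_0\le4$, and $\operatorname{rad}W_n\ne\operatorname{rad}W_{n+1}$ for all $n$. Then there is exactly one channel envelope.*
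   - *(ii) $W_0$ has signature $(2,1)$, and $W_n\neq W_{n+1}$ for all $n$. Then the channel envelopes form a circle in the sphere of envelopes, with at most two points removed per ribbon.*

2. *An everywhere non-umbilic Legendre map $f$ is a Ribaucour transform of a channel surface if and only if both of the following hold.*
   - *(α) For each ribbon $n$, one Lie inversion maps $f_{m,n}$ to $f_{m,n+1}$ for all $m$.*
   - *(β) All $f_{m,0}$ are orthogonal to one spacelike vector.*

3. *There is an everywhere non-umbilic Legendre map for which every row satisfies (β), but (α) fails.*

Condition (β) says that the row lies in an elliptic linear complex, which is the Lie-geometric form of being spherical. So the naive converse of [RS, Proposition 6.7] is false, and part 2 is the correct one. Case (ii) recovers [RS, Theorem 6.4].

### The continuum limit

Let $\Omega\subset\mathbb R^d$ be an open box containing $0$. A *smooth Ribaucour congruence* in curvature-line coordinates is a smooth null map $r:\Omega\to E\setminus\{0\}$ such that each $\partial_jr$ is spacelike and
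$$\partial_j\partial_kr\in\operatorname{span}(r,\partial_jr,\partial_kr)\qquad(j\neq k).$$
Then $\langle\partial_jr,\partial_kr\rangle=-\langle r,\partial_j\partial_kr\rangle=0$ for $j\ne k$. With $e_j=\partial_jr/|\partial_jr|$ we get an orthogonal splitting
$$r^\perp/r=K\oplus\mathbb Re_1\oplus\dots\oplus\mathbb Re_d .$$
The plane $K$ has signature $(1,1)$. Its null lines give the two smooth envelopes $f_\pm$.

Consider families of functions on the grids $\Omega\cap\varepsilon\mathbb Z^d$ as $\varepsilon\to0$. Grid points are written $\varepsilon m$. Let $\tau_j$ be the shift in direction $j$, and let $\delta_j=(\tau_j-1)/\varepsilon$. All estimates and limits are uniform on compact subsets of $\Omega$.

A family is *$C^k$-bounded* if its difference quotients of order at most $k$ are $O(1)$. It *converges in $C^k$* if they converge to the corresponding derivatives of a $C^k$ function. For envelopes, these notions refer to any smooth embedding of the Grassmannian in a vector space. We write $O(\varepsilon^\infty)$ for "$O(\varepsilon^k)$ for every $k$".

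**Theorem C.** *Let $r^\varepsilon$ be R-congruences with lifts converging in $C^\infty$ to a smooth Ribaucour congruence $r$. For small $\varepsilon$, the space $V^\varepsilon$ has a basis*
$$\nu_+,\quad \nu_-,\quad(-1)^{m_1}\eta_1,\ \dots,\ (-1)^{m_d}\eta_d$$
*with the following properties.*

- *The $\nu_\pm$ are null and $\langle\nu_+,\nu_-\rangle=-1$. The $\eta_j$ are orthonormal and orthogonal to $\nu_\pm$.*
- *Representatives of $\nu_\pm$ and $\eta_j$ converge in $C^\infty$. Modulo $r$, the limit of $\eta_j$ is $e_j$, and the limit of $\nu_\pm$ spans $f_\pm$.*

*Hence the envelopes of $r^\varepsilon$ are exactly $[\nu_-]$ and*
$$f^z=\Big[\nu_++\sum_{j=1}^d(-1)^{m_j}z_j\eta_j+\tfrac12|z|^2\nu_-\Big],\qquad z\in\mathbb R^d. \tag{1}$$

*Let $z=z(\varepsilon)$ be bounded and $k\geq0$. Then $f^z$ is $C^k$-bounded if and only if $z=O(\varepsilon^k)$. It converges in $C^k$ if and only if $z=o(\varepsilon^k)$, and then its limit is $f_+$. The same holds with $+$ and $-$ exchanged.*

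Every envelope has $|z|\le\sqrt2$ in one of the two charts. Thus each smooth envelope is the $C^\infty$ limit of discrete envelopes, and these are unique up to $O(\varepsilon^\infty)$. Section 7 shows that, for $d=2$, every smooth Ribaucour congruence locally admits approximations as in the theorem.

## 3. The space of parallel sections

The first lemma is a linear form of the flatness results in [RS, HS], and uses the commuting inversions of [RS]. For a related quotient bundle in the smooth theory, see [BHJ].

**Lemma 1.** *Evaluation $V\to N_i$ is an isomorphism, and the induced inner product on $V$ does not depend on $i$. Envelopes correspond bijectively to null lines $[v]$ of $V$, through $f_i/r_i=\mathbb Rv_i$. The curvature spheres of $[v]$ are the $v_{ij}$.*

*Proof.* For $\lambda\ne0$, the inversion in $r_i-\lambda r_j$ fixes $H_{ij}$ pointwise and interchanges the spheres $r_i$ and $r_j$. It therefore induces the isometric transport $N_i\cong H_{ij}\cong N_j$.

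On a face $1234$, scale the vectors so that $r_1-r_2+r_3-r_4=0$. Put $a=r_1-r_2=r_4-r_3$ and $b=r_1-r_4=r_2-r_3$. Expanding $r_3=r_2+r_4-r_1$ gives $2\langle a,b\rangle=\langle r_3,r_3\rangle=0$. So $\sigma_a$ and $\sigma_b$ commute, and transport around the face is induced by $(\sigma_b\sigma_a)^2=1$. Since $D$ is a box, transport is path independent.

Contact elements containing $r_i$ correspond to null lines of $N_i$. A sphere common to $f_i\supset r_i$ and $f_j\supset r_j$ lies in $H_{ij}$. Hence $f_i$ and $f_j$ meet exactly when their null lines correspond under transport. ∎

Let $U$ be a connected subgraph with at least one edge, and let $P_U$ be the span of its spheres. A vector $x\in P_U^\perp$ defines a unique $\iota x\in V$ with $(\iota x)_{ij}=x$ on all edges of $U$. The map $\iota=\iota_U$ is an injective isometry. For a face, its image is a nondegenerate hyperplane, which is the hyperplane $c_F^\perp$ of Section 2.

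Suppose two curvature spheres of an envelope $[v]$ on a face $F$ coincide. That sphere is orthogonal to three of the $r_i$, hence to $P_F$, so $v\perp c_F$. Conversely, if $v\perp c_F$, all four coincide. Thus:

> An envelope $[v]$ has four distinct curvature spheres on $F$ if $\langle v,c_F\rangle\ne0$, and four equal ones otherwise.

**Lemma 2.** *Let $U$ be a patch and $C_U=\operatorname{span}\{c_F:F\in U\}$. Then $\iota(P_U^\perp)=C_U^\perp$. There is an isomorphism $g\mapsto\bar g$ from the pointwise stabilizer of $P_U$ in $O(E)$ onto the pointwise stabilizer of $C_U$ in $O(V)$, such that $gu_i=(\bar gu)_i$ for all $u\in V$ and all vertices $i$ of $U$.*

*Proof.* The inclusion $\iota(P_U^\perp)\subset C_U^\perp$ is clear. If $u\perp C_U$, then $u_{ij}$ is constant on the four edges of each face of $U$. By connectedness it is constant on all edges of $U$, and this constant lies in $P_U^\perp$.

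Identify $V$ with $H_{ij}$ for one edge of $U$. Taking orthogonal complements gives $P_U=\operatorname{span}(r_i,r_j)\oplus C_U$. So restriction to $H_{ij}$ identifies the two stabilizers. An element $g$ of the first preserves $H_{kl}$ for every edge $kl$ of $U$. It therefore commutes with transport inside $U$, which gives the last assertion. ∎

## 4. Proof of Theorem A

**Part 1.** Distinct envelopes differ at every vertex, so their contact elements at $i$ meet exactly in $r_i$. An inversion $\sigma_a$ that interchanges them on $U$ preserves each $r_i$. Hence $a\in P_U^\perp$, and $\bar\sigma_a$ is the reflection of $V$ in $\iota a$.

The reflections of $V$ that interchange $[v]$ and $[w]$ are exactly those in the vectors $v-\lambda w$ with $\lambda\neq0$. By Lemma 2, such a vector lies in $\iota(P_U^\perp)$ if and only if it is orthogonal to all $c_F$ with $F\in U$.

**Part 2.** Suppose $g\in O(E)$ fixes the spheres of $U$, say $gr_i=\mu_ir_i$. Then $\mu_i\mu_j=1$ for any two distinct vertices of a face. So the $\mu_i$ are all $1$ or all $-1$. Replacing $g$ by $-g$ if necessary, we may assume that it fixes $P_U$ pointwise. If $g$ maps each $f^a$ to $g^a$, the representatives $w_a=\bar gv_a$ satisfy the stated equations.

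Conversely, assume the equations. Each of the spaces $C_U+\operatorname{span}(v_a)$ and $C_U+\operatorname{span}(w_a)$ contains two independent null vectors, hence a timelike vector. So both are nondegenerate. Their generators have equal Gram matrices, so $c_F\mapsto c_F$, $v_a\mapsto w_a$ defines an isometry between them. Extend it to $V$ by Witt's theorem and apply Lemma 2.

**Part 3.** Write $f=[v]$ and $g=[w]$. By part 1, $\bar\sigma_F$ is the reflection in $v-\lambda_Fw$ for some $\lambda_F\ne0$.

Write $h=[\alpha v+\beta w+u]$ with $u\perp v,w$. The space $\{v,w\}^\perp$ is positive definite, and $h$ is null and differs from $f$ and $g$. So $u\ne0$ and $\alpha\beta\ne0$. On $F$, the map $\sigma_F\circ h$ is the restriction of the envelope
$$[\alpha\lambda_Fw+\beta\lambda_F^{-1}v+u].$$
Different values of $\lambda_F$ give different null lines, and hence envelopes that differ at every vertex. So $\lambda_F$ is the same on adjacent faces, and therefore on all faces.

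Part 1, applied to the patch of all faces, gives one inversion $\sigma_a$ with $a\perp r_i$ for all $i$. By the bijection in part 1, it equals every $\sigma_F$. ∎

## 5. Proof of Theorem B

Since $E$ has no null 3-space, opposite curvature spheres of a non-umbilic face are not orthogonal.

### A criterion for channel envelopes

Let $f$ be a channel envelope. A $(2,1)$-space contains no null plane, so the horizontal curvature spheres are constant along each row. Call them $s_n$. Since $A\cap B=0$, no face is umbilic, so $s_n\ne s_{n+1}$.

For $F$ in ribbon $n$, the inversion $\sigma_{b_F}$ induces the transport along both vertical edges. It therefore maps $s_n$ to $s_{n+1}$, and so $b_F\subset\operatorname{span}(s_n,s_{n+1})$.

Suppose two faces of the ribbon with common edge $ij$, where $i$ is in row $n$, had different $b_F$. Then $\operatorname{span}(s_n,s_{n+1})=\operatorname{span}(r_i,r_j)$, so $s_n$ would be $r_i$ or $r_j$. Both are impossible, because $s_n$ is orthogonal to $r_i$ and to its neighbours in the row. Thus $b_F$ is constant along each ribbon.

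Now assume only that $b_F=b_n$ on each ribbon $n$. Put $\sigma_n=\sigma_{b_n}$, so that $W_{n+1}=\sigma_nW_n$. The envelopes with constant horizontal curvature spheres along rows are
$$f_{m,n}=r_{m,n}\oplus s_n,\qquad s_0\text{ a null line in }W_0^\perp,\qquad s_{n+1}=\sigma_ns_n .$$
We claim that such an envelope is a channel surface if and only if
$$s_n\ne s_{n+1}\ \text{ for all }n,\qquad\text{and}\qquad\dim(W_0+s_0)\le4. \tag{2}$$

We have seen that the first condition is necessary, so assume it. The vertical curvature spheres of ribbon $n$ span a subspace $B_n$ of the $(3,1)$-space $\{s_n,s_{n+1}\}^\perp$. It contains two distinct null lines, so it is Lorentzian. Moreover $B_n\oplus s_n=W_n+s_n$, which gives $\dim B_n=\dim(W_0+s_0)-1$.

A splitting as in the definition requires $\dim B_n\le3$. If this inequality holds, enlarge $B_n$ to a $(2,1)$-space $B\subset\{s_n,s_{n+1}\}^\perp$ and take $A=B^\perp$. This proves the claim.

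### Part 1

The hypothesis gives $\dim W_0\ge3$. The space $W_0^\perp$ lies in a Lorentz space $H_{ij}$.

If $W_0$ is degenerate, so is $W_0^\perp$, and its only null line is $\operatorname{rad}W_0\subset W_0$. Then $s_n=\operatorname{rad}W_n$, and (2) becomes (i).

If $W_0$ is nondegenerate, then $s_0\not\subset W_0$, so (2) forces $\dim W_0=3$. In that case $W_0^\perp$ contains null lines exactly when $W_0$ has signature $(2,1)$, and they form a circle.

We have $s_n=s_{n+1}$ exactly when $s_n\perp b_n$. If $W_n=W_{n+1}$, then $b_n\subset W_n$, and this happens for every $s_0$. Otherwise $b_n\not\subset W_n$, and $b_n^\perp\cap W_n^\perp$ is a plane containing at most two null lines. Removing countably many points does not exhaust the circle. This gives (ii).

### Part 2, necessity

Let $f=[v]$ share an R-congruence with the channel surface $[\iota s_0]\neq[v]$. The inversions $\sigma_n$ induce the vertical transport, which gives (α).

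By (2), the space $(W_0+s_0)^\perp$ has dimension at least 2. So it contains $t\neq0$ with $\iota t\perp v$. Then $t\perp f_{m,0}$ for all $m$. The vector $t$ is spacelike because $\iota t$ lies in the positive definite space $\{v,\iota s_0\}^\perp$.

### Part 2, sufficiency

We evolve one sphere together with the rows, in analogy with the smooth spherical evolution of [CPS].

Let $\sigma_n=\sigma_{b_n}$ be the inversions in (α), and let $t_0$ be the vector in (β). For a null vector $s_0\in t_0^\perp$, put $t_{n+1}=\sigma_nt_n$ and $s_{n+1}=\sigma_ns_n$. Then row $n$ of $f$ is orthogonal to $t_n$.

Consider a face in ribbon $n$. Let $h$ and $h'=\sigma_nh$ span its horizontal curvature spheres, with $h$ in row $n$, and let $p,q$ span its vertical ones. The inversion $\sigma_n$ fixes $p$ and $q$. The only nonzero inner products among these four vectors are $\langle h,h'\rangle$ and $\langle p,q\rangle$.

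Choose $s_0$ so that, for every face, none of the following vanishes:
$$\langle s_n,b_n\rangle,\quad\langle s_n,h\rangle,\quad\langle s_n,p\rangle,\quad\langle s_n,q\rangle,$$
$$Q=\langle p,q\rangle\langle s_n,h\rangle^2+\langle h,h'\rangle\langle s_n,p\rangle\langle s_n,q\rangle .$$

To see that this is possible, regard these expressions as forms on $t_n^\perp\cong\mathbb R^{3,2}$. The vectors $h,p,q\in t_n^\perp$ are independent. Also, $b_n$ is not a multiple of $t_n$, because $\sigma_n$ moves $h$. So the four linear forms are nonzero, and $Q$ has rank 3 and is not a multiple of the metric. Hence none of them vanishes identically on the projective null cone, which is a connected analytic manifold. We are therefore excluding only countably many sets of measure zero.

Define $r_{m,n}=f_{m,n}\cap s_n^\perp$. The four spheres of the face are
$$r_1=p+\alpha h,\quad r_2=q+\beta h,\quad r_3=q+\beta h',\quad r_4=p+\alpha h',$$
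where $\alpha=-\langle s_n,p\rangle/\langle s_n,h\rangle$ and $\beta=-\langle s_n,q\rangle/\langle s_n,h\rangle$. They lie in $\operatorname{span}(r_1,r_2,b_n)$. Their pairwise inner products take the values
$$\langle p,q\rangle,\qquad \alpha^2\langle h,h'\rangle,\qquad \beta^2\langle h,h'\rangle,\qquad Q/\langle s_n,h\rangle^2,$$
all of which are nonzero. So $r$ is an R-congruence enveloped by $f$, and $b_F=b_n$ along ribbon $n$.

Finally, $s_n\ne s_{n+1}$ as spheres, and $W_0+\mathbb Rs_0$ lies in the 4-dimensional space $\{t_0,s_0\}^\perp$. By (2), $r_{m,n}\oplus s_n$ is a channel envelope. It differs from $f$ because $\langle s_n,h\rangle\ne0$.

### Part 3

Take an orthonormal basis $e_1,\dots,e_6$ of $E$ with $e_5,e_6$ timelike. Put
$$Z=\operatorname{span}(e_1,e_2,e_3),\qquad G=\operatorname{span}(e_1+e_5,\ e_2+e_4,\ e_3+2e_6).$$
Then $G\cap Z=G\cap Z^\perp=0$. The Gram matrix of $G$ is $\operatorname{diag}(0,2,-3)$. So $G=f_0+f_1$ for two contact elements meeting in $s=e_1+e_5$.

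Choose an orthonormal basis $a_1,a_2,a_3$ of $Z$ with no member orthogonal to $e_1$, and extend it 3-periodically. Define
$$g_0=1,\qquad g_m=\sigma_{a_m}g_{m-1},\qquad f_{m,n}=g_mf_n\quad\text{on }\mathbb Z\times\{0,1\}.$$

The $\sigma_{a_m}$ commute. So each face is Lie congruent to $(f_0,\sigma_af_0,\sigma_af_1,f_1)$ for some $a=a_m$. Its curvature spheres are $f_0\cap a^\perp$, $\sigma_as$, $f_1\cap a^\perp$ and $s$. They are distinct because $\langle s,a\rangle\ne0$.

By dimension, there is a nonzero $t_n\in Z^\perp\cap f_n^\perp$. It is fixed by all $g_m$, so it is orthogonal to row $n$. It is spacelike because $t_n\notin f_n$ and $f_n^\perp/f_n$ is positive definite.

If $\sigma_b$ satisfied (α), then $b\in f_{m,0}+f_{m,1}=g_mG$ for all $m$. Now $g_3$ is $-1$ on $Z$ and $1$ on $Z^\perp$. From $b,g_3b\in G$ we get $b-g_3b\in G\cap Z$ and $b+g_3b\in G\cap Z^\perp$. Hence $b=0$, a contradiction. ∎

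This obstruction should be compared with the alternation phenomenon for spherical nets observed in [BF].

## 6. Proof of Theorem C

We split each parallel section into a smooth part and alternating parts. The idea resembles Gragg's expansion for the explicit midpoint rule [G]. Sign-corrected discrete frames appear in [BMS, BHV].

Call a family *smooth* if it is $C^k$-bounded for every $k$. We use three standard facts:

- Products and smooth functions of $C^k$-bounded families are $C^k$-bounded.
- A family that is $O(\varepsilon^k)$ is $C^k$-bounded.
- Smooth families have $C^\infty$-convergent subsequences, by Arzelà–Ascoli.

### Step 1. Double steps are regular

Let $J$ be $1$ on the positive coordinates of $E$ and $-1$ on the negative ones. Then $\langle r^\varepsilon,Jr^\varepsilon\rangle>0$. Identify $N^\varepsilon$ with $\{r^\varepsilon,Jr^\varepsilon\}^\perp$, and let $\pi$ be the orthogonal projection onto this space. Let $\sigma_j$ be the inversion in $\delta_jr^\varepsilon$. Both $\pi$ and $\sigma_j$ are smooth families of matrices.

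By the proof of Lemma 1, parallel sections are the solutions of
$$\pi u=u,\qquad \tau_ju=A_ju,\qquad\text{where }A_j=(\tau_j\pi)\sigma_j. \tag{3}$$
The vectors $A_ju$ and $\sigma_ju$ differ by a multiple of $\tau_jr^\varepsilon$, which $(\tau_j^2\pi)(\tau_j\sigma_j)$ annihilates. Therefore
$$\tau_j^2u=(\tau_j^2\pi)(\tau_j\sigma_j)\sigma_ju=(1+\varepsilon B_j)u,$$
where
$$B_j=\varepsilon^{-1}\big[(\tau_j^2\pi)(\tau_j\sigma_j)-\pi\sigma_j\big]\sigma_j$$
is smooth.

Two grid points in a compact box are joined by $O(1/\varepsilon)$ double steps and at most $d$ single steps. Hence parallel transport between them is uniformly bounded.

Put $\Delta_j=(\tau_j^2-1)/\varepsilon$. For a smooth matrix family $M$ and a parallel section $u$,
$$\Delta_j(Mu)=\big[(\Delta_jM)(1+\varepsilon B_j)+MB_j\big]u.$$
By induction, every family of parallel sections with $u(0)=O(1)$ satisfies
$$\Delta^\alpha u=O(1)\quad\text{for all multi-indices }\alpha. \tag{4}$$

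### Step 2. Separation of modes

For $\kappa\in\{\pm1\}^d$, put $\chi_\kappa(\varepsilon m)=\prod_j\kappa_j^{m_j}$. Then
$$(\tau_j-\kappa_j)(\chi_\kappa g)=\varepsilon\kappa_j\chi_\kappa\,\delta_jg. \tag{5}$$

Fix $k\geq1$. Since $(X+1)^k$ and $(X-1)^k$ are coprime, there are polynomials $p_\pm$ with $p_++p_-=1$ and $(X\pm1)^k\mid p_\pm$. Put $L_\kappa=\prod_jp_{\kappa_j}(\tau_j)$, so that $\sum_\kappa L_\kappa=1$.

**(a)** *If $u$ satisfies (4), then $g_\kappa=\chi_\kappa L_\kappa u$ is $C^k$-bounded, and $u=\sum_\kappa\chi_\kappa g_\kappa$.*

For $|\alpha|\le k$, the polynomial $\prod_j(\tau_j-\kappa_j)^{\alpha_j}L_\kappa$ is divisible by $\prod_j(\tau_j^2-1)^{\alpha_j}$. By (4), it maps $u$ to $O(\varepsilon^{|\alpha|})$. By (5), this says that $\delta^\alpha g_\kappa=O(1)$.

**(b)** *If $C^k$-bounded families $g_\kappa$ satisfy $\sum_\kappa\chi_\kappa g_\kappa=0$, then each $g_\kappa$ is $O(\varepsilon^k)$.*

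For $\lambda\neq\kappa$, the operator $L_\lambda$ has a factor $(\tau_j-\kappa_j)^k$. So $L_\lambda(\chi_\kappa g_\kappa)=O(\varepsilon^k)$ by (5). Since the $L_\lambda$ sum to $1$, we also get $L_\kappa(\chi_\kappa g_\kappa)=\chi_\kappa g_\kappa+O(\varepsilon^k)$. Now apply $L_\kappa$ to the given relation.

### Step 3. Exact decomposition

Say that a family $u$ of parallel sections has *type $\kappa$* if $\chi_\kappa u$ is smooth. We show that every family of parallel sections with $u(0)=O(1)$ is a sum $\sum_\kappa u_\kappa$, with $u_\kappa$ of type $\kappa$.

Fix $l\ge1$, and take the $g_\kappa$ from (a) with $k=l+1$. Substituting $u=\sum\chi_\kappa g_\kappa$ into (3) and applying (b) gives
$$(1-\pi)g_\kappa=O(\varepsilon^{l+1}),\qquad \kappa_j\tau_jg_\kappa-A_jg_\kappa=O(\varepsilon^{l+1}).$$
So the section $y_\kappa=\chi_\kappa\pi g_\kappa$ is parallel up to an error $O(\varepsilon^{l+1})$ on each edge.

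Let $u_\kappa^{(l)}$ be the parallel section that equals $y_\kappa$ at $0$. Sum the errors along a path of $O(1/\varepsilon)$ edges. Since transport is uniformly bounded, $u_\kappa^{(l)}=y_\kappa+O(\varepsilon^l)$. Thus $\chi_\kappa u^{(l)}_\kappa$ is $C^l$-bounded. Also $\sum_\kappa u_\kappa^{(l)}=u$, because both sides are parallel and agree at $0$.

By (b), $u_\kappa^{(l+1)}-u_\kappa^{(l)}=O(\varepsilon^l)$. Choose $\frac12\ge\varepsilon_1>\varepsilon_2>\cdots\to0$ such that, in a fixed Euclidean norm,
$$\|u_\kappa^{(l+1)}(0)-u_\kappa^{(l)}(0)\|\le\varepsilon^{l-1}\qquad\text{for all }\kappa\text{ and all }\varepsilon\le\varepsilon_l.$$
Define $u_\kappa=u_\kappa^{(l)}$ for $\varepsilon_{l+1}<\varepsilon\le\varepsilon_l$.

For each fixed $l$ and $\varepsilon\le\varepsilon_l$, we then have $\|u_\kappa(0)-u_\kappa^{(l)}(0)\|\le2\varepsilon^{l-1}$. Bounded transport gives $u_\kappa-u_\kappa^{(l)}=O(\varepsilon^{l-1})$. So $\chi_\kappa u_\kappa$ is $C^{l-1}$-bounded for every $l$, as required.

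### Step 4. The basis

As $\varepsilon\to0$, $A_j$ tends to a map that acts on $r^\perp/r$ as the reflection $R_j$ in $e_j$. Let $N^\kappa$ be the joint eigenspace on which $R_j=\kappa_j$ for all $j$. It equals $K$ if all $\kappa_j=1$. It equals $\mathbb Re_j$ if only $\kappa_j$ is $-1$. Otherwise it is zero. By (3), if $u$ has type $\kappa$, then every subsequential limit of $\chi_\kappa u$ is a section of $N^\kappa$.

Given $y\in N^\kappa(0)$, apply Step 3 to the parallel section with initial value $\pi y$. The limit points of the components $u_\lambda(0)$ lie in the independent spaces $N^\lambda(0)$, and the sum of these components tends to $y$. Hence $u_\kappa(0)\to y$.

Apply this to $e_1(0),\dots,e_d(0)$ and to two null vectors of $K(0)$ with inner product $-1$. We obtain $d+2$ families of parallel sections, each of a definite type. Their Gram matrix is constant on the grid and tends to the one required in the theorem.

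Let $c$ be the inner product of two families of different types $\kappa$ and $\lambda$. Then $\chi_\kappa\chi_\lambda c$ is smooth. Applying $\delta_j^k$ for an index with $\kappa_j\ne\lambda_j$ gives $(2/\varepsilon)^kc=O(1)$. So $c=O(\varepsilon^\infty)$.

A change of basis that is constant on the grid and tends to the identity turns the two families of type $(1,\dots,1)$ into null families $\nu_\pm$ with inner product $-1$. Now apply Gram–Schmidt to the other $d$ families, starting by making them orthogonal to $\nu_\pm$. This adds terms that are $O(\varepsilon^\infty)$ and multiplies by constants tending to $1$. So it preserves types and limits at $0$. Call the results $(-1)^{m_j}\eta_j$.

### Step 5. Convergence

The families $\nu_\pm$ and $\eta_j$ are smooth. It therefore suffices to show that their subsequential limits are unique.

A limit of $\eta_j$ is a continuous unit section of $\mathbb Re_j$ that equals $e_j$ at $0$. So it is $e_j$.

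Limits $\bar\nu_\pm$ of $\nu_\pm$ are continuous null sections of $K$ with inner product $-1$. Labelling them suitably at $0$, they span $f_\pm/r$ everywhere. Parallelity gives $\delta_j\nu_\pm\in\operatorname{span}(r^\varepsilon,\delta_jr^\varepsilon)$, and hence
$$\partial_j\bar\nu_\pm\in\operatorname{span}(r,\partial_jr).$$
Any other limit has the form $\varphi\bar\nu_\pm$ and satisfies the same relation. This forces $\partial_j\varphi=0$ for all $j$, and $\varphi(0)=1$. So the limits are unique.

Formula (1) lists the null lines of $V^\varepsilon$ other than $[\nu_-]$. In the $C^\infty$-convergent frame $(\nu_\pm,\eta_j)$, the envelope $f^z$ has stereographic coordinates $\zeta_j=(-1)^{m_j}z_j$. For bounded $z$, the envelope is $C^k$-bounded or $C^k$-convergent exactly when $\zeta$ is. Now
$$\delta_j^k\zeta_j=(-2/\varepsilon)^k\zeta_j,\qquad\delta_i\zeta_j=0\quad(i\ne j).$$
A family that alternates in sign can converge to a continuous function only by tending to zero. Both equivalences follow. ∎

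## 7. Circular nets and existence of approximations

The vertices of a circular net $x^\varepsilon$ in $\mathbb R^{d+1}$, viewed as point spheres, form an R-congruence. Its envelopes are the *discrete normal fields*. These are the unit vector fields whose values at the ends of each edge are mirror images in the bisecting hyperplane of that edge ([BS, §3.5], [RS, §4.1]). Theorem C gives the following at once.

**Corollary 3.** *Let circular nets $x^\varepsilon$ converge in $C^\infty$ to a curvature-line parametrized immersed hypersurface with unit normal $n$. Then there are discrete normal fields $n^\varepsilon\to n$ in $C^\infty$, unique up to $O(\varepsilon^\infty)$. Their principal curvatures, defined by $\delta_jn^\varepsilon=-k_j^\varepsilon\delta_jx^\varepsilon$, converge in $C^\infty$.*

**Proposition 4.** *For $d=2$, every smooth Ribaucour congruence is locally a $C^\infty$ limit of discrete R-congruences.*

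*Proof.* We use two results of [BMS]. First, a curvature-line parametrized surface is locally a $C^\infty$ limit of circular nets, with rate $O(\varepsilon)$. Second, solutions of discrete Goursat problems converge locally in $C^\infty$ when their coefficients and data converge in $C^\infty$ at that rate (Theorem 2 there).

Choose representatives $y_\pm$ of $f_\pm/r$ with $\langle y_+,y_-\rangle=-1$. Differentiating the orthogonality relations gives
$$\partial_jy_\pm\equiv\pm\omega_jy_\pm\pmod{r,\ \partial_jr},\qquad\omega_j=-\langle\partial_jy_+,y_-\rangle.$$
Hence $\partial_1\omega_2-\partial_2\omega_1=\langle\partial_1y_+,\partial_2y_-\rangle-\langle\partial_2y_+,\partial_1y_-\rangle=0$. After rescaling $y_\pm$ we may assume $\omega_j=0$.

These relations also show that the coordinates are curvature-line coordinates for $f_+$. After a Lie transformation, $f_+$ is locally spanned by the standard lifts $X$ and $T$ of the points and tangent planes of an immersed surface, with
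$$\partial_jT=-k_j\partial_jX,\qquad\partial_1\partial_2X=a\,\partial_1X+b\,\partial_2X .$$

Put $\varphi=\langle X,y_-\rangle$ and $\psi=\langle T,y_-\rangle$. Then $\psi X-\varphi T$ is a nonzero multiple of $r$. Since $\partial_jy_-\in\operatorname{span}(X,T,\partial_jX)$, we get $\partial_j\psi=-k_j\partial_j\varphi$, and $\varphi$ solves the same second-order equation as $X$.

Take circular nets $X^\varepsilon\to X$. By Corollary 3 there are tangent planes $T^\varepsilon\to T$ with $\delta_jT^\varepsilon=-k_j^\varepsilon\delta_jX^\varepsilon$. Planarity gives
$$\delta_1\delta_2X^\varepsilon=a^\varepsilon\delta_1X^\varepsilon+b^\varepsilon\delta_2X^\varepsilon .$$
Let $\varphi^\varepsilon$ solve this equation with the values of $\varphi$ on the axes. Then $\varphi^\varepsilon\to\varphi$ in $C^\infty$.

On each face, $\varphi^\varepsilon$ is an affine function of $X^\varepsilon$. So the discrete 1-form $-k_j^\varepsilon\delta_j\varphi^\varepsilon$ is closed, because $-k_j^\varepsilon\delta_jX^\varepsilon$ is. Summing it, with initial value taken from $\psi$, gives $\psi^\varepsilon\to\psi$ in $C^\infty$.

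On a face, the eight vectors $(X^\varepsilon,\varphi^\varepsilon)$ and $(T^\varepsilon,\psi^\varepsilon)$ span a subspace of $E\oplus\mathbb R$ of dimension at most 4. For small $\varepsilon$ it is not contained in $E$. Hence the four null vectors $\psi^\varepsilon X^\varepsilon-\varphi^\varepsilon T^\varepsilon$ span at most three dimensions. They are pairwise non-orthogonal for small $\varepsilon$, because $\partial_1r$, $\partial_2r$ and $\partial_1r\pm\partial_2r$ are spacelike. So they define R-congruences, and suitably rescaled they converge to $r$ in $C^\infty$. ∎
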